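\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mq}{\mathfrak q}
\newcommand{\ms}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}

\title[The Gelfand--Kirillov conjecture in characteristic two]{\bf The Gelfand--Kirillov conjecture for classical Lie algebras in characteristic two}
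\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kk$ be an algebraically closed field of characteristic $p>0$. The modular Gelfand--Kirillov conjecture for a Lie algebra $\mg$ asserts that the skew field of fractions of $U(\mg)$ is a Weyl skew field over a purely transcendental extension of $\kk$. For $p=2$ we prove it for $\so_{2n+1}$, $\spl_{2n}$ and $\so_{2n}$ in every rank. We first split a Weyl algebra off a localization of $U(\so_{2n+1})$. Then we pass from $\so_{2n-1}$ to $\so_{2n}$ by means of a noncommutative Pfaffian, all of whose coefficients are central. We also prove the conjecture for $\sll_n$, $\pgl_n$ and $\psl_n$ for every $p$, including the primes dividing $n$. It follows that in characteristic two the conjecture holds for every simple composition factor of the Lie algebra of a simple algebraic group not of type $E$.
\end{abstract}

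\maketitle

\noindent{\bf Keywords:} Gelfand--Kirillov conjecture, Weyl skew field, modular Lie algebra, Pfaffian

\vspace{2mm}
\noindent{\bf Math. Subj. Class.} 2020: 17B35, 17B50, 16K20

\section{Introduction}

Let $\mg$ be a finite dimensional Lie algebra over an algebraically closed field $\kk$, and let $D(\mg)$ be the skew field of fractions of $U(\mg)$. Let $D_{N,r}$ be the skew field of fractions of $A_N\otimes\kk[z_1,\dots,z_r]$, where $A_N$ is the $N$-th Weyl algebra. Gelfand and Kirillov \cite{GK} conjectured that in characteristic zero $D(\mg)$ is isomorphic to some $D_{N,r}$ whenever $\mg$ is algebraic. They proved this for nilpotent Lie algebras, for $\gl_n$ and for $\sll_n$. Nghi\^em \cite{Ng} proved it for the semidirect products of classical Lie algebras with their natural modules. The first counterexamples were found in \cite{AOV}. Premet \cite{Pr} disproved the conjecture in types $B_n$ $(n\geq3)$, $D_n$ $(n\geq 4)$, $E_6$, $E_7$, $E_8$ and $F_4$. The remaining simple types are taken up in the recent preprint \cite{X}.

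The conjecture makes sense, without any change, in characteristic $p>0$. This modular problem is due to Alev, see \cite[\S1.3]{Pr}. A necessary condition is that the center of $D(\mg)$ be a rational function field. Premet and Tange \cite{PT} verified this condition for $\gl_n$, and for $\sll_n$ with $p\nmid n$. Tange \cite{Ta} verified it for reductive Lie algebras under mild hypotheses. The centers for $\sll_n$, $\pgl_n$ and $\psl_n$ with $p\mid n$ were studied by Braun \cite{Br}. Less is known about the skew field itself. Bois \cite{Bo} proved the modular conjecture for $\gl_n$, and for $\sll_n$ with $p\nmid n$. In the other direction, Premet's counterexamples come from reduction modulo $p$. His argument shows that, in the types listed above and for $p\gg0$, the skew field is not a Weyl skew field over the fraction field of the Harish-Chandra center. To our knowledge, there was no characteristic in which the conjecture was known for the whole orthogonal or symplectic series.

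Here we settle the problem for these series in characteristic two. We prove that for $p=2$ and all $n\geq1$,
$$D(\so_{2n+1})\cong D(\spl_{2n})\cong D_{n^2,\,n},\qquad D(\so_{2n})\cong D_{n^2-n,\,n}.$$
For $\spl_{2n}$ and $\so_{2n}$ the $n$ central generators lie in the Harish-Chandra center, so Premet's obstruction in type $D$ disappears at $p=2$. The reason is that these generators are the coefficients of a Pfaffian, and hence are linear in each row of the matrix of generators. We also remove the restriction $p\nmid n$ from Bois' theorem and extend it to $\pgl_n$ and $\psl_n$. We do not solve the modular problem in full. Outside type $A$ our method says nothing about odd $p$. For $p=2$ it does not cover the Lie algebras of the spin groups or of the groups of types $F_4$, $E_6$, $E_7$, $E_8$.

Section 2 fixes the notation and recalls some general facts. In Section 3, we invert one root vector of $\so_{2n+1}$ and factor the resulting algebra, see Theorem \ref{odd-split}. Factorizations of this kind in characteristic zero appear in \cite{GK,Ng,LL}. In Section 4, we construct the central Pfaffian and treat $\so_{2n}$ and $\spl_{2n}$, see Theorems \ref{even-th} and \ref{sp-th}. In Section 5, we show how to pass to an ideal of codimension one. This gives the results in type $A$ and for simple Lie algebras, see Theorems \ref{A-th} and \ref{simple-th}.

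From now on $\kk$ is algebraically closed of characteristic $p>0$, and unadorned tensor products are over $\kk$. All Lie algebras over $\kk$ are finite dimensional and restricted. A subset \emph{generates} a skew field if no proper skew subfield contains both it and $\kk$.

\section{Preliminaries}

This section contains a criterion for a skew field to be a Weyl skew field, the models of the Lie algebras that we use, and a lemma on semidirect products.

\subsection{Weyl systems}

Let $Z_p(\mg)$ be the central subalgebra of $U(\mg)$ generated by all $\xi^p-\xi^{[p]}$, $\xi\in\mg$, and let $F(\mg)$ be its fraction field. Then $Z_p(\mg)$ is a polynomial ring in $\dim\mg$ variables, and $D(\mg)=U(\mg)F(\mg)$ has dimension $p^{\dim\mg}$ over $F(\mg)$. We write $Z(\mg)$ for the center of the skew field $D(\mg)$.

A \emph{Weyl system of size $(N,r)$} for $\mg$ consists of elements $x_1,y_1,\dots,x_N,y_N\in D(\mg)$ and $z_1,\dots,z_r\in Z(\mg)$ which generate $D(\mg)$ and satisfy
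$$[y_i,x_j]=\delta_{ij},\qquad [x_i,x_j]=[y_i,y_j]=0,\qquad 2N+r=\dim\mg.$$
We call the $(x_i,y_i)$ its \emph{Weyl pairs}. The next lemma is a variant of \cite[Lemma 1.2.3]{Bo}.

\begin{lemma}\label{count}
Let $R$ be a domain which is a finite module over a central polynomial subalgebra $R_0$ in $\dim\mg$ variables. Every homomorphism $\phi:R\to D(\mg)$ whose image generates $D(\mg)$ is injective. In particular, if $\mg$ has a Weyl system of size $(N,r)$, then $D(\mg)\cong D_{N,r}$.
\end{lemma}

\begin{proof}
The fraction field $F_0$ of $\phi(R_0)$ is central. The domain $\phi(R)F_0$ is finite dimensional over $F_0$, so it is a skew field and equals $D(\mg)$. Thus $Z(\mg)$ is finite over both $F_0$ and $F(\mg)$, and $F_0$ has transcendence degree $\dim\mg$. Hence $\phi$ is injective on $R_0$. Every nonzero ideal of $R$ meets $R_0$ nontrivially, so $\phi$ is injective.
\end{proof}

Recall that $D_{N,r}$ has dimension $p^{2N}$ over its center $\kk(x_i^p,y_i^p,z_j)$. The index $\ind\mg$ is the least dimension of the radical of a form $\chi([\cdot,\cdot])$, $\chi\in\mg^*$. By Zassenhaus \cite{Za}, $[D(\mg):Z(\mg)]$ is the square of the maximal dimension of a simple $\mg$-module. So the lower bound of Premet and Skryabin for this dimension reads as follows.

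\begin{theorem}\cite[\S5.4]{PS}\label{PS-th}
We have $[D(\mg):Z(\mg)]\geq p^{\dim\mg-\ind\mg}$. Equivalently, $[Z(\mg):F(\mg)]\leq p^{\ind\mg}$.
\end{theorem}

\subsection{Orthogonal and symplectic Lie algebras for $p=2$}

Let $p=2$, and let $V$ be a $2n$-dimensional space with a nondegenerate alternating form $b$. Then $\spl_{2n}=\spl(V)$ consists of the $\xi\in\End V$ with $b(\xi u,v)=b(u,\xi v)$. It contains the operators
$$L(u,v):w\mapsto b(v,w)u+b(u,w)v,\qquad S(v):w\mapsto b(v,w)v.$$
The map $L$ is alternating. It identifies $\bigwedge^2V$ with the Lie algebra $\so_{2n}=\so(V)$ of the special orthogonal group of any quadratic form with polar form $b$. As $v$ runs over a basis of $V$, the $S(v)$ span a complement to $\so(V)$ in $\spl(V)$. For $\xi\in\spl(V)$ we have
\begin{equation}\label{rel}
\begin{gathered}
{}[\xi,L(u,v)]=L(\xi u,v)+L(u,\xi v),\\
L(u,v)^{[2]}=[S(u),S(v)]=b(u,v)L(u,v).
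\end{gathered}
\end{equation}
If $e_1,f_1,\dots,e_n,f_n$ is a symplectic basis, then $I=\sum_iL(e_i,f_i)$ is the identity operator.

The Lie algebra $\so_{2n+1}$ of $\mathrm{SO}_{2n+1}$ is the semidirect product
$$\mh(V)=\so(V)\ltimes V.$$
Here $V$ is an abelian ideal with zero $2$-map, spanned by the short root vectors.

Write $V=V_1\perp\dots\perp V_n$ with $\dim V_i=2$, and let $X$ act on $V_i$ by a scalar $\lambda_i$, where the $\lambda_i$ are distinct. Define $\chi_X\in\so(V)^*$ by
\begin{equation}\label{chi}
\chi_X(L(u,v))=b(Xu,v).
\end{equation}

\begin{lemma}\label{index}
We have $\ind\so(V)\leq n$ and $\ind\spl(V)\leq n$. If $n\geq3$, then $\ind(\so(V)/\kk I)\leq n-1$.
\end{lemma}

\begin{proof}
By \eqref{rel}, $\chi_X([\xi,L(u,v)])=b([X,\xi]u,v)$. So the radical for $\chi_X$ is $\sum_iL(V_i,V_i)$, which has dimension $n$. For $n\geq3$ we can arrange that $\chi_X(I)=\sum_i\lambda_i=0$, and this gives the last claim.

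Now take all $\lambda_i\neq0$, let $e_i,f_i$ be a symplectic basis of $V_i$, and extend $\chi_X$ to $\spl(V)$. The form $\chi_X([\cdot,\cdot])$ is nondegenerate on $\sum_{i<j}L(V_i,V_j)$ and on the span of the $S(e_i),S(f_i)$. These two subspaces are orthogonal, and their sum has codimension $n$.
\end{proof}

\subsection{Semidirect products}

Let $p$ be arbitrary, let $\mathfrak l\subset\gl(M)$ be a restricted subalgebra, and let $\mathfrak a=\mathfrak l\ltimes M$, with zero $p$-map on $M$. Denote by $P(v)$ the copy of $v\in M$ in $\mathfrak a$. The $P(v)$ generate a commutative subfield $\Omega$ of $D(\mathfrak a)$. Extend $P$ to an $\Omega$-linear form on $\Omega\otimes M$, and put
$$\iota:\Omega\otimes\mathfrak l\to D(\mathfrak a),\quad a\otimes\xi\mapsto a\xi,\qquad
\mathfrak l_P=\{\xi\in\Omega\otimes\mathfrak l\mid P\circ\xi=0\}.$$
We give $\Omega\otimes\mathfrak l$ the restricted structure obtained by extension of scalars. The Lie algebra $\mathfrak l$ acts on $\Omega$ by derivations, and hence diagonally on $\Omega\otimes M$ and $\Omega\otimes\mathfrak l$.

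\begin{lemma}\label{semi}
\begin{enumerate}[$($a$)$]
\item The restriction of $\iota$ to $\mathfrak l_P$ is a Lie algebra homomorphism, and its image commutes with $\Omega$.
\item If $\eta\in\mathfrak l$ kills $\xi\in\Omega\otimes\mathfrak l$ under the diagonal action, then $[\eta,\iota(\xi)]=0$.
\item If $p=2$ and $\xi\in\mathfrak l_P$, then $\iota(\xi)^2+\iota(\xi^{[2]})\in F(\mathfrak a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is the Leibniz rule. For $\xi\in\mathfrak l_P$ and $v\in M$ we have $[\iota(\xi),P(v)]=P(\xi v)=0$. Hence for $\xi=\sum a_i\otimes\xi_i$ and $\xi'=\sum a_j'\otimes\xi_j$ in $\mathfrak l_P$,
$$\iota(\xi)\iota(\xi')=\sum_ja'_j\,\iota(\xi)\,\xi_j=\sum_{i,j}a_ia_j'\,\xi_i\xi_j.$$
This gives (a). For $p=2$ it also gives $\iota(\xi)^2+\iota(\xi^{[2]})=\sum_ia_i^2(\xi_i^2+\xi_i^{[2]})$, and each $a_i^2$ lies in $F(\mathfrak a)$.
\end{proof}

\section{Splitting a Weyl algebra off $U(\so_{2n+1})$}

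In this section $p=2$. We show that, after one root vector is inverted, $U(\so_{2n+1})$ has $U(\so_{2n-1})$ as a tensor factor.

Write $V=V'\perp(\kk e\oplus\kk f)$ with $b(e,f)=1$. Let $v_1,\dots,v_{2n-2}$ be a basis of $V'$, and let $v^1,\dots,v^{2n-2}$ be the dual basis with respect to $b$. Let $e_i,f_i$ be a symplectic basis of $V'$. In $D(\mh(V))$, set
\begin{gather*}
x_0=P(e),\quad y_0=x_0^{-1}L(e,f),\quad x_a=P(v_a),\quad y_a=x_0^{-1}L(e,v^a),\\
Q=P(e)P(f)+\sum_{i=1}^{n-1}P(e_i)P(f_i).
\end{gather*}

\begin{theorem}\label{odd-split}
There is an isomorphism
$$A_{2n-1}[x_0^{-1}]\otimes\kk[Q]\otimes U(\mh(V'))\cong U(\mh(V))[x_0^{-1}],$$
where $A_{2n-1}$ is generated by the $x_a,y_a$ with $0\leq a\leq 2n-2$. It maps $x_a^2$, $y_a^2$, $Q^2$ and $Z_2(\mh(V'))$ into $F(\mh(V))$.
\end{theorem}

\begin{proof}
Let $u,v\in V'$. The element $L(e,u)$ commutes with $x_0$ and $L(e,v)$, and $[L(e,u),P(v)]=b(u,v)x_0$. The operator $\ad L(e,f)$ fixes $x_0$ and $L(e,u)$, and kills $P(v)$. So the $x_a,y_a$ satisfy the Weyl relations. We have $[L(u,v),Q]=2P(u)P(v)=0$ for all $u,v\in V$, so $Q$ is central. The squares of all these elements lie in $F(\mh(V))$. For $y_0$ this follows from $y_0^2=x_0^{-2}(L(e,f)^2+L(e,f))$.

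Extend $b$ and $L$ to $\Omega\otimes V$. Let $\pi\in\Omega\otimes V$ be the vector with $b(\pi,\cdot)=P$, and put $\hat v=v+P(v)x_0^{-1}e$ for $v\in V'$. Then
$$P(\pi)=P(\hat v)=b(\pi,\hat v)=0,\qquad b(\hat u,\hat v)=b(u,v).$$
By \eqref{rel}, the assignment
$$L(u,v)\mapsto L(\hat u,\hat v),\qquad P(v)\mapsto L(\pi,\hat v)$$
is a homomorphism of restricted Lie algebras from $\mh(V')$ to $\so(V)_P$. Composing with $\iota$, we obtain a homomorphism $\varphi:U(\mh(V'))\to U(\mh(V))[x_0^{-1}]$. By Lemma \ref{semi}, its image commutes with $\Omega$, and it maps $Z_2(\mh(V'))$ into $F(\mh(V))$.

Under the diagonal action, $\pi$ is killed by $\so(V)$. For $u\in V'$, the element $L(e,u)$ sends $\hat v$ to $2b(u,v)e=0$. The element $L(e,f)$ kills $v$, $P(v)$ and $x_0^{-1}\otimes e$, so it also kills $\hat v$. By Lemma \ref{semi}(b), the image of $\varphi$ commutes with all $y_a$. Thus we have a homomorphism between the two algebras in the statement.

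Its image contains $P(V')$, $x_0^{\pm1}$ and $L(e,V)$. From $Q$ we then get $P(f)$, and from $\varphi(L(u,v))$ we get $L(u,v)$ for $u,v\in V'$. Since $\pi\in x_0f+\Omega\otimes e^\perp$, from $\varphi(P(v))$ we finally get $L(f,v)$. So the homomorphism is onto. It is injective by Lemma \ref{count}, because $\dim\mh(V)=2(2n-1)+1+\dim\mh(V')$.
\end{proof}

\begin{corollary}\label{odd-cor}
If $p=2$, then $D(\so_{2n+1})\cong D_{n^2,n}$. Moreover, there is a Weyl system of size $(n^2,n)$ such that the squares of its members generate the field $F(\so_{2n+1})$.
\end{corollary}

\begin{proof}
Induction on $n$ gives a Weyl system of this size whose members have their squares in $F(\so_{2n+1})$. The skew field has dimension $2^{2n^2+n}$ both over the field generated by these squares and over $F(\so_{2n+1})$. So the two fields are equal.
\end{proof}

\section{The skew fields of $\so_{2n}$ and $\spl_{2n}$}

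We keep $p=2$. We start from a Weyl system for $\so_{2n-1}\subset\so_{2n}$, and complete each of its $n-1$ central members to a Weyl pair.

\subsection{A central Pfaffian}

Noncommutative Pfaffians are well known in characteristic zero, see \cite{IU,Mo}. We need a version with a parameter $s$. Put $L_s(u,v)=L(u,v)+s\,b(u,v)$. Define multilinear maps $\Phi_j:V^{2j}\to U(\so(V))[s]$ by $\Phi_0=1$ and
\begin{equation}\label{pf}
\Phi_j(w_1,\dots,w_{2j};s)=\sum_{a=2}^{2j}L_s(w_1,w_a)\,\Phi_{j-1}(w_2,\dots,\widehat{w_a},\dots,w_{2j};s+1),
\end{equation}
where the hat now denotes omission.

\begin{lemma}\label{alt}
Each $\Phi_j$ is alternating and $\spl(V)$-equivariant.
\end{lemma}

\begin{proof}
Equivariance follows from \eqref{rel}. By induction, $\Phi_j$ is alternating in $w_2,\dots,w_{2j}$. It remains to show that it vanishes when $w_1=w_2=v$. Applying \eqref{pf} twice, we see that it suffices to prove that $L_s(v,u)L_{s+1}(v,w)$ is symmetric in $u,w$. This is the identity
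$$[L(v,u),L(v,w)]=b(v,u)L(v,w)+b(v,w)L(v,u),$$
which is a case of \eqref{rel}.
\end{proof}

Put $m=n-1$ and write $V=V'\perp(\kk e\oplus\kk f)$ as before. Let $v_1,\dots,v_{2n}$ consist of a symplectic basis of $V'$ followed by $e,f$, and let $v^1,\dots,v^{2n}$ be the dual basis. Set
$$\Phi(s)=\Phi_n(v_1,\dots,v_{2n};s)=s^n+C_1s^{n-1}+\dots+C_n.$$
Both $\spl(V)$ and the group $\mathrm{Sp}(V)$ act trivially on $\bigwedge^{2n}V$. So the $C_j$ commute with $\spl(V)$ and are $\mathrm{Sp}(V)$-invariant. The element $C_j$ has degree at most $j$, and $C_1\in I+\kk$.

Bilinear forms on $V$ with values in an algebra can be multiplied like matrices:
$$(G*G')(u,w)=\sum_aG(u,v_a)G'(v^a,w).$$
The unit for this product is $b$. Let $G_l$ be the $l$-th power of $L$. Let $B(s)$ be the alternating form whose value on $(v^a,v^c)$, for $a\neq c$, is $\Phi_{n-1}(\,\cdots;s+1)$ evaluated on the basis with $v_a$ and $v_c$ omitted. By \eqref{pf} and Lemma \ref{alt},
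\begin{equation}\label{cramer}
L_s*B(s)=\Phi(s)\,b,\qquad\text{so}\qquad B(s)=\Phi(s)\sum_{l\geq0}G_l\,s^{-l-1}.
\end{equation}
Write $B(s)=\sum_{l\geq0}B_ls^{n-1-l}$. Then $B_l=G_l+C_1G_{l-1}+\cdots$, and $B_l=0$ for $l>m$. The $G_l$ are equivariant and the $B_l$ are alternating, so both families have both properties.

Let
$$\mh=\so(V')\oplus L(e,V'),\qquad H=L(e,f),\qquad R(v)=L(f,v)\quad(v\in V').$$
Then $\mh\cong\mh(V')=\so_{2m+1}$ and $\so(V)=\mh\oplus\kk H\oplus R(V')$. For $\xi\in\mh$, let $\xi'$ be its component in $\so(V')$. In the definition of $B(s)(e,w)$ the vector $f$ is always omitted. Hence $B_l(e,w)\in U(\mh)$ for all $w\in V$. Put
$$\psi_l(v)=B_l(e,v)\in U(\mh),\qquad v\in V'.$$
Note that $\psi_l=0$ unless $1\leq l\leq m$. Evaluating the first equation of \eqref{cramer} at $(f,e)$ gives
\begin{equation}\label{linear}
C_j=\sum_{a=1}^{2m}R(v_a)\psi_{j-1}(v^a)+H\,B_{j-1}(e,f)+B_j(e,f).
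\end{equation}
In particular, $C_1=H+B_1(e,f)$.

\begin{lemma}\label{psi}
Let $u,v\in V'$ and $\xi\in\mh$.
\begin{enumerate}[$($a$)$]
\item $[\xi,\psi_l(v)]=\psi_l(\xi'v)$ and $[R(u),\psi_l(u)]=0$.
\item $\sum_{a=1}^{2m}\psi_k(v_a)\psi_l(v^a)=0$.
\item $[\psi_k(u),\psi_l(u)]=0$, and
$$[\psi_k(u),\psi_l(v)]=\sum_{i=0}^{k-1}\big(\psi_i(v)\psi_{k+l-1-i}(u)+\psi_{k+l-1-i}(v)\psi_i(u)\big).$$
\item Let $\bar\psi_l(v)\in S^l(\mh)$ be the symbol of degree $l$ of $\psi_l(v)$. The linear forms $\bar\psi_1,\dots,\bar\psi_m$ on $V'$ are linearly independent over $\kk(\mh^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\xi e=0$, $\xi v\in\xi'v+\kk e$, $R(u)e=u$ and $R(u)u=0$. Now use that $B_l$ is equivariant and alternating.

(b) The sum equals $(B_k*B_l)(e,e)$, since the two missing terms have a factor $B_k(e,e)$ or $B_l(e,e)$. This is a combination of the elements $G_j(e,e)=0$.

(c) Put $g_l(u)=G_l(e,u)$. For $u,v,w\in V$, equivariance gives
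\begin{align*}
[L(w,u),g_l(v)]={}&b(u,e)G_l(w,v)+b(w,e)G_l(u,v)\\
&+b(u,v)g_l(w)+b(w,v)g_l(u).
\end{align*}
We have $g_{k+1}(u)=\sum_ag_k(v_a)L(v^a,u)$ and $g_k(e)=g_{k+l}(e)=0$. Therefore
$$[g_{k+1}(u),g_l(v)]=\sum_a[g_k(v_a),g_l(v)]L(v^a,u)+g_{k+l}(v)g_0(u)+g_k(v)g_l(u).$$
By induction on $k$, the displayed formula in (c) holds for the $g_l$. In terms of $g(u;s)=\sum_lg_l(u)s^{-l-1}$, it is equivalent to the relation of Yangian type (compare \cite{Mo})
$$(s+t)[g(u;s),g(v;t)]=g(v;s)g(u;t)+g(v;t)g(u;s).$$
This relation is preserved when $g(\cdot\,;s)$ is multiplied by the central series $s^{-n}\Phi(s)$. So the formula holds for the $\psi_l$. For $u=v$ the relation reads $(s+t+1)[g(u;s),g(u;t)]=0$, which gives the first claim.

(d) In \eqref{chi}, choose the $V_i$ so that $e$ has a nonzero component in each of them. Then $e,Xe,\dots,X^me$ are linearly independent vectors of $e^\perp$. The symbol of $G_l(e,v)$ takes the value $b(X^le,v)$ at $\chi_X$. So the symbols of $G_1(e,\cdot),\dots,G_m(e,\cdot)$ are independent on $V'\cong e^\perp/\kk e$. The $\bar\psi_l$ are obtained from them by a unitriangular matrix.
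\end{proof}

\subsection{The center}

We treat two Lie algebras at the same time. Until the end of the proof of Theorem \ref{even-th}, either
\begin{itemize}
\item $\mg=\so(V)$ and $J=\{1,\dots,n\}$, or
\item $n\geq3$, $\mg=\so(V)/\kk I$ and $J=\{2,\dots,n\}$.
\end{itemize}
In both cases $\mh$ embeds in $\mg$, and we keep our notation for the images in $U(\mg)$. In the second case $C_1$ is a scalar and $H\in\mh$. Write $D=D(\mg)$ and $Z=Z(\mg)$.

Lemma \ref{psi}(d) implies that there is no nontrivial relation of one of the forms
\begin{equation}\label{norel}
\sum_la_l\psi_l(v)=0,\qquad\sum_l\psi_l(v)a_l=0,\qquad\sum_{k\leq l}a_{kl}\psi_k(v)\psi_l(v)=0
\end{equation}
that holds for all $v\in V'$, where $1\leq k,l\leq m$ and the coefficients lie in $D$. Indeed, after multiplication by an element of $Z_2(\mg)$ the coefficients lie in $U(\mg)$. The terms of top degree would then give a nontrivial linear or quadratic relation among independent linear forms.

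\begin{proposition}\label{center}
We have $Z=F(\mg)(C_j: j\in J)$ and $[D:Z]=2^{2m(m+1)}$. The multiplication map $D(\mh)\otimes_{F(\mh)}Z\to D$ is injective.
\end{proposition}

\begin{proof}
A complement to $\mh$ in $\mg$ has a basis consisting of the $R(v_a)$, together with $H$ in the first case. Let $\bar C_j$ be the symbol of degree $j$ of $C_j$. By \eqref{linear} and Lemma \ref{psi}(d), the Jacobian matrix of the $\bar C_j$, $j\in J$, with respect to these variables has rank $|J|$. So there are derivations of $\kk(\mg^*)$ dual to the $\bar C_j$ which kill the subfield $\kk(\mh^*)\kk(\mg^*)^2$. Hence the square-free monomials in the $\bar C_j$ are linearly independent over this subfield.

By the PBW theorem, this subfield contains the symbols of all elements of $U(\mh)Z_2(\mg)$, and $D(\mh)F(\mg)\cong D(\mh)\otimes_{F(\mh)}F(\mg)$. Therefore the $2^{|J|}$ square-free monomials in the $C_j$, $j\in J$, are linearly independent over $D(\mh)F(\mg)$. By Theorem \ref{PS-th} and Lemma \ref{index}, they form a basis of $Z$ over $F(\mg)$. All the claims follow, since $\dim\mg-|J|=2m(m+1)$.
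\end{proof}

Fix a Weyl system for $\mh$ as in Corollary \ref{odd-cor}, with Weyl pairs $(x_i,y_i)$, $1\leq i\leq m^2$, and central members $c_1,\dots,c_m$. Put
$$K=F(\mh)(C_j:j\in J),\qquad E=K(c_1,\dots,c_m),\qquad D_0=U(\mh)K.$$
The $K$-algebra $\cW$ generated by the $x_i,y_i$ is central simple of dimension $2^{2m^2}$. By Proposition \ref{center},
$$D_0=\cW\otimes_KE,\qquad [E:K]=2^m,\qquad ZE=Z\otimes_KE.$$
Thus $D_0$ is a skew field with center $E$, and it contains $H$. Let $\cC$ be the centralizer of $\cW$ in $D$. Then $D=\cW\otimes_K\cC$, so $\cC$ has center $Z$ and $[\cC:Z]=2^{2m}$. Hence $ZE$ is a maximal subfield of $\cC$. In other words,
\begin{equation}\label{maximal}
\text{the centralizer of $D_0$ in $D$ is $ZE$.}
\end{equation}

\subsection{Generators of $D$ over $D_0$}

We now replace the $2m$ elements $R(v_a)$ by $m$ elements which act on $E$ by derivations.

\begin{proposition}\label{t-prop}
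There are $t_1,\dots,t_m\in\cC$ with the following properties.
\begin{enumerate}[$($a$)$]
\item $D$ is generated by $D_0$ and the $t_l$, and $[t_l,E]\subset E$.
\item The derivations $\partial_l=\ad t_l|_E$ commute, have square zero, and are linearly independent over $E$.
\item For $i<j$ we have $[t_i,t_j]\in E+\sum_{i<l\leq j}\mathbb F_2\,t_l^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Consider the right $D_0$-linear map
$$\Psi:V'\otimes D_0\to D_0^m,\qquad v\otimes d\mapsto(\psi_l(v)d)_{1\leq l\leq m}.$$
It is onto, since there is no relation of the first form in \eqref{norel}. We record a consequence.
\begin{itemize}
\item[$(*)$] Let $\mathcal N\subset D$ be a right $D_0$-subspace and $a_1,\dots,a_m\in D$. If $\sum_la_l\psi_l(v)\in\mathcal N$ for all $v\in V'$, then all $a_l\in\mathcal N$.
\end{itemize}
The kernel of $\Psi$ has dimension $m$. By Lemma \ref{psi}(b) it contains the $m$ vectors $\sum_{a\leq 2m}v_a\otimes\psi_l(v^a)$. They are independent by \eqref{norel}, so they span the kernel. By \eqref{linear}, they are killed by the map $V'\otimes D_0\to D/D_0$, $v\otimes d\mapsto R(v)d$. This map therefore factors through $\Psi$. So there are $t_l\in D$ with
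\begin{equation}\label{R-t}
R(v)\in\sum_{l=1}^mt_l\psi_l(v)+D_0\qquad\text{for all }v\in V'.
\end{equation}
In particular, $D_0$ and the $t_l$ generate $D$.

For $\xi\in\mh$ we have $[\xi,R(v)]\in R(\xi'v)+\mh+\kk H$. Comparing with \eqref{R-t} and Lemma \ref{psi}(a), we get $\sum_l[\xi,t_l]\psi_l(v)\in D_0$. By $(*)$, $[\xi,t_l]\in D_0$. So $\ad t_l$ is a $K$-linear derivation of $D_0$, and it preserves the center $E$. Every $K$-linear derivation from the central simple algebra $\cW$ to the bimodule $D_0$ is inner. After adding an element of $D_0$ to $t_l$, which does not affect \eqref{R-t}, we have $t_l\in\cC$.

(b) Let $c\in E$ and $u\in V'$. By \eqref{R-t}, $[R(u),c]=\sum_l\partial_l(c)\psi_l(u)$. Since $R(u)^{[2]}=0$, we have $(\ad R(u))^2=0$. So Lemma \ref{psi}(a) gives
$$\sum_{k,l}\partial_k\partial_l(c)\,\psi_k(u)\psi_l(u)=0.$$
The $\psi_l(u)$ commute with each other. By \eqref{norel}, $\partial_k\partial_l=\partial_l\partial_k$ and $\partial_l^2=0$.

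By (a), the common kernel of the $\partial_l$ is $E\cap Z=K$. If their span over $E$ has dimension $m'$, then $K$ is the common kernel of $m'$ commuting $K$-linear operators of square zero. Hence $2^m=[E:K]\leq2^{m'}$, and $m'=m$.

(c) Let $\cM=D_0+\sum_lt_lD_0$, which is a $D_0$-bimodule. From $[R(u),R(v)]=0$ and \eqref{R-t} we get
$$\sum_{k,l}t_kt_l\big(\psi_k(u)\psi_l(v)+\psi_k(v)\psi_l(u)\big)\in\cM.$$
By Lemma \ref{psi}(c), this element equals $\sum_{i,j=1}^m\rho_{ij}\psi_i(v)\psi_j(u)$, where the $\rho_{ij}$ do not depend on $u,v$, and
$$\rho_{ij}=[t_i,t_j]+\sum_{k=i+1}^jt_k\,t_{i+j+1-k}\qquad\text{for }i<j.$$
Applying $(*)$ twice, we see that $\rho_{ij}\in\cM$. The last sum consists of commutators $[t_k,t_l]$ with $i<k<l\leq j$ and at most one square. By induction on $j-i$, there are $\epsilon_l\in\mathbb F_2$ with
$$\mu:=[t_i,t_j]+\sum_{i<l\leq j}\epsilon_lt_l^2\in\cM.$$
Since $\mu\in\cC$ and $\cM=\cW\otimes_K(E+\sum_lt_lE)$, we can write $\mu=a_0+\sum_lt_la_l$ with $a_l\in E$. By (b), $\mu$ commutes with $E$. So $\sum_{l\geq1}a_l\partial_l=0$, and $\mu=a_0\in E$.
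\end{proof}

The relations in (c) are quadratic but triangular. This allows us to remove them by an invertible change of generators.

\begin{proposition}\label{straight}
There are commuting elements $d_1,\dots,d_m\in\cC$ with $[d_i,c_j]=\delta_{ij}$ which, together with $D_0$, generate $D$.
\end{proposition}

\begin{proof}
The $\partial_l$ form a basis of $\mathrm{Der}_KE$. The ring $\End_KE$ is generated by $E$ and $\mathrm{Der}_KE$, and has dimension $2^m$ over $E$. So the square-free products of the $\partial_l$ form a basis of it. In particular $\partial_1\cdots\partial_m$ is nonzero, and its image is $K$. Choose $a\in E$ with $\partial_1\cdots\partial_m(a)=1$, and put $u_j=(\prod_{i\neq j}\partial_i)(a)$. Then $\partial_i(u_j)=\delta_{ij}$. The square-free monomials in the $u_j$ form a basis of $E$ over $K$, and of $ZE$ over $Z$. We write $\partial_l$ also for $\ad t_l|_{ZE}$.

\noindent{\bf Step 1.} We show that $t_l^2\in Z+E$.

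By \eqref{maximal}, $t_l^2\in ZE$. We claim that $\partial_i(t_l^2)\in E$ for all $i,l$. This is clear for $i=l$. In general $\partial_i(t_l^2)=\partial_l([t_i,t_l])$, so Proposition \ref{t-prop}(c) gives
$$\partial_i(t_l^2)\in E+\sum_{\min(i,l)<r\leq\max(i,l)}\mathbb F_2\,\partial_l(t_r^2).$$
The claim follows by induction on $|i-l|$, where for each value of $|i-l|$ we treat the case $i<l$ first. Expanding $t_l^2$ in the monomial basis, we now get $t_l^2\in w_l+E$ with $w_l\in Z$.

\noindent{\bf Step 2.} We remove the quadratic terms.

For $i<j$, write $[t_i,t_j]=\theta_{ij}+w_{ij}$ with $\theta_{ij}\in E$ and $w_{ij}\in\sum_{l>i}\mathbb F_2w_l$. Put
$$t_i'=t_i+\sum_{j>i}w_{ij}u_j.$$
Then $[t_i',t_j']=\theta_{ij}$ for $i<j$, and $t_i'$ still acts on $E$ as $\partial_i$. The element $t_i'-t_i$ lies in the ring generated by $E$ and $t_{i+1},\dots,t_m$. By descending induction on $i$, each $t_i$ lies in the ring generated by $E$ and $t'_1,\dots,t'_m$.

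\noindent{\bf Step 3.} We remove the $\theta_{ij}$.

By the Jacobi identity, $\theta=\sum_{i<j}\theta_{ij}\,du_i\wedge du_j$ is a closed form in the de Rham complex of $E/K$. This complex is the tensor product of the complexes $K\oplus Ku_i\to(K\oplus Ku_i)du_i$, whose cohomology has the basis $1$, $u_i\,du_i$. So there are $a_i\in E$ and $\kappa_{ij}\in K$ with
$$\theta_{ij}=\partial_i(a_j)+\partial_j(a_i)+\kappa_{ij}u_iu_j.$$
By \eqref{maximal}, the squares of the $t_i'$ lie in the field $ZE$. Hence
$$\kappa_{ij}=\partial_i\partial_j(\theta_{ij})=[(t_i')^2,(t_j')^2]=0.$$
Thus the elements $t_i''=t_i'+a_i$ commute.

Finally, put $d_i=\sum_l\frac{\partial u_l}{\partial c_i}\,t_l''$. The matrix $(\partial u_l/\partial c_i)$ is invertible over $E$, and $\ad d_i$ acts on $E$ as $\partial/\partial c_i$. The $d_i$ commute by the symmetry of second derivatives.
\end{proof}

\subsection{The main results}

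\begin{theorem}\label{even-th}
Let $p=2$. Then $D(\so_{2n})\cong D_{n^2-n,\,n}$, and $D(\so_{2n}/\kk I)\cong D_{n^2-n,\,n-1}$ for $n\geq3$. In both cases there is a Weyl system with central members $C_j$, $j\in J$, such that $F(\mh)$ lies in the field generated by the squares of the members of its Weyl pairs.
\end{theorem}

\begin{proof}
Take the $m^2$ pairs $(x_i,y_i)$, the $m$ pairs $(c_j,d_j)$ and the $C_j$, $j\in J$. They satisfy the required relations and generate $D$ by Proposition \ref{straight}. Moreover $2(m^2+m)+|J|=\dim\mg$. The last claim follows from Corollary \ref{odd-cor}.
\end{proof}

\begin{theorem}\label{sp-th}
Let $p=2$. Then $D(\spl_{2n})\cong D_{n^2,\,n}$, and there is a Weyl system with central members $C_1,\dots,C_n$.
\end{theorem}

\begin{proof}
Let $D=D(\so(V))\subset D(\spl(V))$ and $Z=Z(\so(V))$. By Proposition \ref{center}, $Z$ is central in $D(\spl(V))$. So each $\ad S(v_a)$, $1\leq a\leq2n$, is a $Z$-linear derivation of $D$, and hence is inner. Choose $S_a\in S(v_a)+D$ commuting with $D$. By \eqref{rel}, $[S_a,S_c]$ lies in $D$. It commutes with $D$, so it lies in $Z$.

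By the PBW theorem the $Z$-span of the $S_a$ has dimension $2n$, and the commutator is an alternating $Z$-bilinear form on it. Let $2n'$ be the rank of this form. A suitable basis consists of $n'$ Weyl pairs and $2n-2n'$ central elements. Adding them to the Weyl system of Theorem \ref{even-th}, we get a Weyl system for $\spl(V)$ with $n^2-n+n'$ pairs. By Theorem \ref{PS-th} and Lemma \ref{index}, this number is at least $n^2$. Hence $n'=n$.
\end{proof}

\section{Type $A$ and the simple Lie algebras}

In this section $p$ is arbitrary unless stated otherwise. We first give a way to pass to an ideal of codimension one, and then apply it to $\gl_n$, $\pgl_n$ and $\so_{2n}/\kk I$.

\subsection{Ideals of codimension one}

Let $\beta:\mg\to\kk$ be a Lie algebra homomorphism whose kernel $\mg'$ is a restricted ideal. Let $h\in\mg$ satisfy $\beta(h)=1$ and $h^{[p]}=h$. For $a\in\kk$, let $\tau_a$ be the automorphism of $U(\mg)$ with $\tau_a(\xi)=\xi+a\beta(\xi)$ for $\xi\in\mg$. Since $U(\mg)=\bigoplus_iU(\mg')h^i$, the elements fixed by all $\tau_a$ are exactly those of $U(\mg')$.

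\begin{proposition}\label{descent}
Suppose that $\mg$ has a Weyl system of size $(N,r)$ with $z_1,\dots,z_r\in U(\mg)$, such that
\begin{enumerate}[$($a$)$]
\item $h^p-h\in\kk(x_1^p,y_1^p,\dots,x_N^p,y_N^p)$;
\item for each $j$ there is $f_j\in\kk[z_1,\dots,z_{j-1}][T]$ with $\tau_a(z_j)=z_j+f_j(a)$ for all $a\in\kk$;
\item $\tau_1(z_j)\neq z_j$ for some $j$.
\end{enumerate}
Then $D(\mg')\cong D_{N,r-1}$.
\end{proposition}

\begin{proof}
Take the least $j$ in (c), and put $f=f_j$ and $g=f(1)\neq0$. Then $\tau_1$ fixes the coefficients of $f$. Computing $\tau_{a+1}(z_j)$ as $\tau_1\tau_a(z_j)$ and as $\tau_a\tau_1(z_j)$, we get
$$f(T+1)=f(T)+g,\qquad\tau_a(g)=g.$$
So $f(T)=gT+f_0(T^p-T)$ for some $f_0\in\kk[z_1,\dots,z_{j-1}][T]$. The group law also gives $f(a)+(\tau_af)(T)=f(a+T)$, where $\tau_a$ acts on the coefficients. Substituting $T=-h-a$, we see that $w=z_j+f(-h)$ is fixed by every $\tau_a$. Hence $g,w\in U(\mg')$. Put
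$$\sigma=h+g^{-1}w=g^{-1}\big(z_j+f_0(h-h^p)\big).$$
By the second expression and (a), $\sigma$ is central and can replace $z_j$ in the Weyl system. By the first expression, $\mg'$ and $\sigma$ generate $D(\mg)$. Write $D'=D(\mg')$ and $Z'=Z(\mg')$. Lemma \ref{count}, applied to $U(\mg')[T]$, shows that $\sigma$ is transcendental over $Z'$ and that $D(\mg)=D'\otimes_{Z'}Z'(\sigma)$.

For $a\in\kk$, let $O_a=D'\otimes_{Z'}Z'[\sigma]_{(\sigma-a)}$. Evaluation at $\sigma=a$ is a homomorphism from $O_a$ onto $D'$. Each element of $D(\mg)$ lies in $O_a$ for all but finitely many $a$. A basis of $\mg'$ is obtained from $\kk$ and the new Weyl system by finitely many ring operations and inversions. Choose $a$ so that $O_a$ contains the system and all the intermediate results. Then the values at $a$ of the Weyl pairs and of the $z_i$, $i\neq j$, generate $D'$. They form a Weyl system of size $(N,r-1)$ for $\mg'$.
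\end{proof}

\subsection{Type $A$}

Let $\mq_n\subset\gl_n$ be the span of the matrix units $E_{ij}$ with $i<n$, and put $N=n(n-1)/2$. The coefficients of the Capelli column determinant
$$\Delta(s)=\mathrm{cdet}\big(E_{ij}+(s+n-i)\delta_{ij}\big)=s^n+z_1s^{n-1}+\dots+z_n$$
are central in $U(\gl_n)$, see \cite[Chapter 7]{Mo}. This is an identity over $\mathbb Z$, so it holds for all $p$. The next lemma follows the argument of Gelfand and Kirillov \cite{GK}, see also \cite{Bo}. We include a proof because we need the precise form of the Weyl system.

\begin{lemma}\label{gl}
The Lie algebra $\mq_n$ has a Weyl system of size $(N,0)$. Together with $z_1,\dots,z_n$ it is a Weyl system for $\gl_n$. Together with $z_2,\dots,z_n$ it is a Weyl system for $\pgl_n$.
\end{lemma}

\begin{proof}
Let $d=n-1\geq1$. Then $\mq_n=\gl(M)\ltimes M$, where $M$ has a basis $\varepsilon_1,\dots,\varepsilon_d$ and $P(\varepsilon_j)=E_{jn}$. The elements $x_j=E_{jn}$ and $y_j=x_d^{-1}E_{dj}$, $1\leq j\leq d$, satisfy the Weyl relations. For $i<d$, put $\hat\varepsilon_i=\varepsilon_i-x_ix_d^{-1}\varepsilon_d$, so that $P(\hat\varepsilon_i)=0$. By Lemma \ref{semi}(a), the formulas
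$$\varphi(E_{ij})=\iota(\hat\varepsilon_i\otimes\varepsilon_j^*),\qquad\varphi(E_{id})=\iota(\hat\varepsilon_i\otimes P)\qquad(i,j<d)$$
define a homomorphism $U(\mq_d)\to D(\mq_n)$ whose image commutes with all $x_l$. The $E_{dl}$, $l\leq d$, kill $P$ and the $\hat\varepsilon_i,\varepsilon_j^*$ with $i,j<d$ under the diagonal action. So the image also commutes with all $y_l$. From $\varphi(E_{ij})$ and the $x_l,y_l$ we recover $E_{ij}$, first for $j<d$ and then for $j=d$. By Lemma \ref{count}, $D(\mq_n)$ is the skew field of fractions of $A_d\otimes U(\mq_d)$. The first claim follows by induction.

Each term of $\Delta(s)$ has one factor from the last row. So
$$z_j=\sum_{l=1}^nu_{jl}E_{nl}+u_j,\qquad u_{jl},u_j\in U(\mq_n),\quad\deg u_{jl}\leq j-1.$$
The symbols of the $u_{jl}$ form the Jacobian matrix of the coefficients of the characteristic polynomial with respect to the last row. It is invertible at a companion matrix. Hence $(u_{jl})$ is invertible over $D(\mq_n)$, and we can solve for the $E_{nl}$. This proves the claim for $\gl_n$. The same argument applies to $\pgl_n$, since $\mq_n$ embeds in $\pgl_n$ and $z_1$ becomes a scalar.
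\end{proof}

\begin{theorem}\label{A-th}
Let $p$ be any prime, $n\geq2$ and $N=n(n-1)/2$.
\begin{enumerate}[$($a$)$]
\item $D(\sll_n)\cong D(\pgl_n)\cong D_{N,\,n-1}$.
\item If $p\mid n$ and $n\geq3$, then $D(\psl_n)\cong D_{N,\,n-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The claim for $\pgl_n$ is part of Lemma \ref{gl}. We apply Proposition \ref{descent} with $\beta=\mathrm{tr}$ and $h=E_{11}$, to $\gl_n$ in (a) and to $\pgl_n$ in (b). The element $h^p-h$ lies in $Z(\mq_n)$, which is generated by the $p$-th powers of the members of the Weyl pairs. This is the first hypothesis. The second follows from $\tau_a\Delta(s)=\Delta(s+a)$. Finally,
$$\tau_1(z_n)-z_n=1+z_1+\dots+z_{n-1}\neq0,$$
because $z_{n-1}$ is one of the algebraically independent central generators.
\end{proof}

If $p\nmid n$, then $\psl_n=\sll_n$. If $p=n=2$, then $\psl_n$ is abelian. So the conjecture holds for $\psl_n$ in all cases.

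\subsection{Simple Lie algebras in characteristic two}

Let $p=2$ and $n\geq3$. By \eqref{rel}, the formula $\beta(L(u,v))=b(u,v)$ defines a homomorphism $\so_{2n}\to\kk$ with restricted kernel, and $\beta(I)=n$. Let $\ms_n$ be the image of $\ker\beta$ in $\so_{2n}/\kk I$. This is the simple Lie algebra of type $D_n$.

We recall the non-abelian composition factors of the Lie algebra of a simple algebraic group in characteristic two, see \cite{Ho,St}. There are none in types $A_1$ and $B_2$. For $n\geq3$ they are isomorphic to $\psl_n$ in type $A_{n-1}$, and to $\ms_n$ in types $B_n$, $C_n$ and $D_n$. In type $F_4$ they are isomorphic to $\ms_4$. In type $G_2$ the whole Lie algebra is isomorphic to $\psl_4$.

\begin{theorem}\label{simple-th}
Let $p=2$.
\begin{enumerate}[$($a$)$]
\item For $n\geq3$, the skew field $D(\ms_n)$ is isomorphic to $D_{n^2-n,\,n-1}$ if $n$ is odd, and to $D_{n^2-n,\,n-2}$ if $n$ is even.
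\item Let $G$ be a simple algebraic group which is not of type $E_6$, $E_7$ or $E_8$. The Gelfand--Kirillov conjecture holds for every simple composition factor of $\mathrm{Lie}(G)$. In type $G_2$ we have $D(\mathrm{Lie}(G))\cong D_{6,2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $n$ is odd, then $\ms_n=\so_{2n}/\kk I$, and Theorem \ref{even-th} applies. If $n$ is even, then $\beta$ descends to $\so_{2n}/\kk I$ and has kernel $\ms_n$. We apply Proposition \ref{descent} to the Weyl system of Theorem \ref{even-th}, with $h=L(u,v)$, where $u,v\in V'$ and $b(u,v)=1$. The first hypothesis holds because $h^2+h\in F(\mh)$. Since $\tau_aL_s=L_{s+a}$, we have $\tau_a\Phi(s)=\Phi(s+a)$. This gives the second hypothesis, and also $\tau_1(C_n)+C_n=1+C_1+\dots+C_{n-1}\neq0$.

(b) This follows from (a), Theorem \ref{A-th} and the list above.
\end{proof}

\end{document}
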